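# Optimal Nonlinear Forward Bisimulation for Chemical Reaction Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forward bisimulation reduces a chemical reaction network (CRN) by partitioning its species and replacing each block with the sum of its concentrations. We allow each block to be replaced with an arbitrary continuous function of its concentrations, not known in advance. We prove that every mass-action CRN with prescribed polynomial observables has a coarsest exact reduction of this kind. Its aggregating functions and its reduced equations are polynomial, of degree no larger than that of the input. We characterize it by a new bisimulation and compute its partition in deterministic polynomial time. A randomized version takes $O(d^2N\log N)$ time on an input of size $N$ and degree $d$. On a family of bimolecular networks, the method reduces $2k+1$ species to two variables, while sums, products and general linear lumpings give no reduction.

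## 1 Introduction

The ordinary differential equations (ODEs) of a biochemical model often have far more variables than the modeler wants to observe. Cardelli, Tribastone, Tschaikowski and Vandin [2] proposed to reduce them by bisimulation. Their *forward CRN bisimulation* is a sufficient condition for the block sums of a partition of the species to satisfy a closed ODE system. For a network with species $S$, reactions $R$ and at most two reactants per reaction, they compute the coarsest one in $O(|R|^2|S|^5)$ steps.

Later work made the condition necessary, improved the running time, and replaced the sum by other operations. In these algorithms, the function that aggregates a block is chosen beforehand. This leaves open what the best reduction induced by a partition is when the functions are also free, and whether it can be found efficiently.

We answer both questions. Given a mass-action CRN of any order and a set of polynomial observables, we construct an exact reduction with the following properties.

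- **Optimality.** Its partition is at least as coarse as that of any exact reduction which preserves the observables and keeps one real number per block. The competitor may use arbitrary continuous functions, and need only be valid on a small open box (Theorem 12).
- **Polynomial form.** It is valid globally. Its aggregating functions and its ODEs are polynomials of degree at most the input degree $d$. For fixed $d$ they are computed in polynomial time (Theorem 10).
- **Efficiency.** Its partition is computed in deterministic polynomial time, or in randomized $O(d^2N\log N)$ time, where $N$ counts species and terms (Theorem 13). In the setting of [2] this is $O(N\log N)$.

Section 2 shows that continuous functions achieve no more than polynomials. Section 3 encodes all the unknown functions in one polynomial, the *potential*, and defines a bisimulation through its derivatives. Section 4 builds the reduced ODEs. Section 5 gives an algorithm that constructs the potential while it refines the partition. A part of the potential, once constructed, is never revised, which makes quasi-linear time possible. Section 6 compares the result with other reductions. We do not treat the backward bisimulation of [2], which already characterizes the property it was designed for.

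**Related work.** Forward bisimulation was accelerated in [3] to deterministic $O(mn\log n)$ time, for $n$ variables and $m$ monomials of degree at most two. Lumpability by block sums was characterized through satisfiability checks in [4]. A polynomial-time algorithm for it, in any degree, is given in [5].

The closest work is the generalized forward bisimulation of Argyris et al. [1]. It aggregates all blocks with a commutative monoid supplied by the user. For sums or products of reals it runs in randomized polynomial time, using $O(n^3)$ checks of pairs of variables. Our optimality theorem covers all continuous monoids on the reals at once, as well as functions that are not symmetric or that differ between blocks.

Linear lumping [12] lets a species occur in several macro-variables. The algorithm CLUE [15] finds the smallest linear lumping that preserves given observables. It has been extended to rational kinetics [9], and the dependence of linear lumpings on the rates is studied in [6]. Linear lumping and our reduction are of different kinds. We prove, however, that our reduction followed by CLUE never gives more variables than CLUE alone, and can give fewer by an unbounded factor.

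Conditions for exact nonlinear lumping appear in [13], without a polynomial-time procedure. Kreinovich and Shpak [10] show that detecting whether a system can be aggregated over disjoint groups of variables is NP-hard. Our problem differs from theirs in that the observables are prescribed.

We borrow several ideas. The description of an aggregable group of variables by ratios of partial derivatives is due to Leontief [11] and Sono [18]. Closed polynomials are studied in [14]. Skipping the largest part of a split block goes back to Hopcroft [8], and is used for Markov chains in [19]. Our condition (N3) is a weighted analogue of a modular partition of a graph [7]. Random evaluation has been used for lumping in [1, 9], and modular arithmetic in [15].

## 2 Background

**Notation.** Let $S$ be a set of $n$ species. We write $\mathbb R[V]$ for the polynomials in the variables $V_X$, $X\in S$, and $\partial_X$ for $\partial/\partial V_X$. We set $\operatorname{var}(u)=\{X\mid\partial_Xu\ne0\}$. Substituting constants $b\in\mathbb R^A$ for the variables of $A\subseteq S$ gives $u[A\leftarrow b]$. Two polynomials $f,g$ have *parallel gradients* if $\partial_Xf\,\partial_Yg=\partial_Yf\,\partial_Xg$ for all $X,Y$. Quotients are understood as rational functions.

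A *partial partition* is a family of disjoint nonempty subsets of $S$, called blocks. A *box* $U\subseteq\mathbb R^S$ is a product of nonempty open intervals, and $U_G$ is its projection to $\mathbb R^G$. Proofs are in the appendix.

### 2.1 Chemical Reaction Networks

A CRN $(S,R)$ has finitely many reactions $\rho\xrightarrow{\alpha}\pi$, where $\rho$ and $\pi$ are multisets of species and $\alpha>0$. Its mass-action ODEs are $\dot V=F(V)$, with

$$F_X=\sum_{\rho\xrightarrow{\alpha}\pi\in R}(\pi(X)-\rho(X))\,\alpha\prod_{Y\in S}V_Y^{\rho(Y)} .$$

The time derivative of a polynomial $u$ along solutions is $Du=\sum_XF_X\,\partial_Xu$.

We fix a finite set $O$ of nonzero polynomials, the *observables*. Let $d\ge1$ bound the degrees of the $F_X$ and of the observables. Let $N$ be $n$ plus their total number of terms. A reaction contributes one term for each species whose amount it changes.

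**Example 1.** Let $k\ge2$, and let $(\kappa_{ij})$ be an invertible $k\times k$ matrix with positive entries. Our running example has species $A_1,\dots,A_k,B_1,\dots,B_k,C$, the observable $V_C$, and reactions

$$A_i+B_j\xrightarrow{\kappa_{ij}}A_i+B_j+C,\qquad A_i\xrightarrow{\alpha}\emptyset,\qquad B_j+C\xrightarrow{\beta}C .$$

With $P=\sum_{i,j}\kappa_{ij}V_{A_i}V_{B_j}$, its ODEs are

$$\dot V_C=P,\qquad \dot V_{A_i}=-\alpha V_{A_i},\qquad \dot V_{B_j}=-\beta V_CV_{B_j}.$$

### 2.2 Nonlinear Fluid Lumpability

A partition is *ordinarily fluid lumpable* [2] if the derivative of each block sum is a polynomial in the block sums. We keep only the requirement that the aggregated state determine the observables and its own future.

**Definition 2 (Exact aggregation).** An *aggregation* on a box $U$ is a partial partition $\mathcal G$ with a continuous *aggregator* $\varphi_G:U_G\to\mathbb R$ for each block. Let $\Phi:U\to\mathbb R^{\mathcal G}$ collect the aggregators. The aggregation is *exact* if any two solutions $V,V'$ that start in $U$ with $\Phi(V(0))=\Phi(V'(0))$ satisfy:

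1. $h(V(0))=h(V'(0))$ for all $h\in O$;
2. $\Phi(V(t))=\Phi(V'(t))$ for all sufficiently small $t\ge0$.

Species that lie in no block are discarded.

**Example 3.** In Example 1, take $W_1=V_C$ for the block $\{C\}$ and $W_2=P$ for the block of all other species. This aggregation is exact, since

$$\dot W_1=W_2,\qquad \dot W_2=-(\alpha+\beta W_1)W_2 .$$

Definition 2 ranges over all continuous functions. The next notion is its algebraic counterpart.

**Definition 4 (Block algebra).** A nonconstant polynomial $p$ is *closed* if every polynomial whose gradient is parallel to that of $p$ lies in $\mathbb R[p]$. A *block algebra* with blocks $\mathcal H$ is an algebra $\mathcal A=\mathbb R[p_H\mid H\in\mathcal H]$, where $\mathcal H$ is a partial partition and each $p_H$ is closed with $\operatorname{var}(p_H)=H$. It is *admissible* if $O\subseteq\mathcal A$ and $D\mathcal A\subseteq\mathcal A$.

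The generators of an admissible block algebra satisfy a polynomial ODE system. By uniqueness of solutions, they form an exact aggregation on $\mathbb R^S$. There is also a converse.

**Theorem 5 (Polynomial aggregators suffice).** *Let $(\mathcal G,\Phi)$ be an exact aggregation on a box $U$. Then there is an admissible block algebra whose blocks are contained in pairwise distinct blocks of $\mathcal G$, and whose generators are functions of $\Phi$ on some box $U'\subseteq U$.*

## 3 Nonlinear Forward Bisimulation

Splitting a block would seem to require new aggregators for its parts. We avoid this by describing all aggregators through one polynomial, which can be kept when blocks are split.

**Definition 6 (Nonlinear forward bisimulation).** Let $\psi\in\mathbb R[V]$, called the *potential*, and let $A=\operatorname{var}(\psi)$. The *weight* of $X\in A$ and the *weighted flux* of $H\subseteq A$ are

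$$w_X=\partial_X\psi,\qquad u_H=\sum_{Y\in H}w_YF_Y .$$

Let $\mathcal H$ be a partition of $A$. The pair $(\psi,\mathcal H)$ is a *nonlinear forward bisimulation* (NFB) if the following hold for all $u\in O\cup\{u_H\mid H\in\mathcal H\}$, all $K\in\mathcal H$, all $X,X'\in K$ and all $Y\in A\setminus K$:

$$\text{(N1)}\ \ \operatorname{var}(u)\subseteq A,\qquad
\text{(N2)}\ \ \frac{\partial_Xu}{w_X}=\frac{\partial_{X'}u}{w_{X'}},\qquad
\text{(N3)}\ \ \frac{\partial_Xw_Y}{w_X}=\frac{\partial_{X'}w_Y}{w_{X'}} .$$

For $\psi=\sum_{X\in S}V_X$, conditions (N1) and (N3) are trivial, and (N2) for the fluxes is the known column-sum criterion on the Jacobian (see [6]). In general, (N3) says that the relative weights inside a block do not depend on species outside it.

**Example 7.** The partition of Example 3 is an NFB with $\psi=V_C+P$. Its weighted fluxes are $P$ and $-(\alpha+\beta V_C)P$. On the large block, their ratios in (N2) are $1$ and $-(\alpha+\beta V_C)$.

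To see why (N3) is needed, take a network without reactions, with $\psi=V_1+V_2V_3$ and $O=\{\psi,V_3\}$. The partition $\{\{1,2\},\{3\}\}$ satisfies (N1) and (N2), but not (N3). Indeed, no continuous real function of $(V_1,V_2)$ determines $V_1+cV_2$ for two different values of $c$.

**Theorem 8 (NFB characterizes admissibility).** *A partial partition $\mathcal H$ is the set of blocks of an admissible block algebra if and only if $(\psi,\mathcal H)$ is an NFB for some $\psi$.*

## 4 Reduced ODEs up to Nonlinear Forward Bisimulation

The aggregator of a block is obtained from the potential by freezing all other species.

**Definition 9 (Reduction).** The *reduction* of an NFB $(\psi,\mathcal H)$ is built as follows.

- **(R1)** For each block $H$, choose integers $c$ such that $f_H=\psi[S\setminus H\leftarrow c]$ is nonconstant.
- **(R2)** Let $p_H$ be a nonconstant polynomial of least degree whose gradient is parallel to that of $f_H$, normalized by $p_H(0)=0$. Write $p=(p_H)_{H\in\mathcal H}$.
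- **(R3)** Find polynomials $g_H$ with $Dp_H=g_H(p)$. The reduced ODEs are $\dot W_H=g_H(W)$.

**Theorem 10 (Reduction induces aggregation).** *These steps can always be carried out, and $\mathbb R[p]$ is an admissible block algebra with blocks $\mathcal H$. Thus $p$ maps solutions of the CRN to solutions of the reduced ODEs, and each observable is a polynomial in $p$.*

*If $\deg\psi\le d$, then all $p_H$ and $g_H$ have degree at most $d$. If moreover $d$ is fixed and all coefficients are rational, they can be computed in deterministic polynomial time.*

The reduced ODEs need not be those of a CRN with positive rates, since an aggregator may take negative values.

## 5 Partition Refinement Algorithm

The algorithm starts with no species. It adds a species only when a quantity that must be preserved depends on it, and it separates species according to the following signatures.

**Definition 11 (Tests and signatures).** A *test* $t$ is an observable or a subset of $A=\operatorname{var}(\psi)$. For an observable $h$, put $u_h=h$ and $\sigma_h=0$. For a set $H$, let $u_H$ be its weighted flux and put

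$$\sigma_H(X)=\sum_{Y\in A}\big(\mathbf 1_H(Y)-\mathbf 1_H(X)\big)\,z_Y\,\partial_Xw_Y ,$$

where $\mathbf 1_H$ is the indicator of $H$ and the $z_Y$ are new indeterminates. The *signature* of $X\in A$ is

$$\operatorname{sig}_t(X)=\left(\frac{\partial_Xu_t}{w_X},\ \frac{\sigma_t(X)}{w_X}\right).$$

The second component expresses (N3) in a form that is linear in $\mathbf 1_H$. This is what allows the algorithm to skip the largest part of a split block.

**Algorithm 1.** The input is $(S,R)$ and $O$. Throughout, $A$ denotes $\operatorname{var}(\psi)$.

1. Set $\psi\leftarrow0$ and $\mathcal H\leftarrow\emptyset$. Let $L$ be a queue holding the observables.
2. While $L$ is nonempty, remove its first test $t$ and perform two steps.
   - *Extend.* Let $T=\operatorname{var}(u_t)\setminus A$. If $T\neq\emptyset$, choose $b\in\mathbb Z^A$ such that $\chi=u_t[A\leftarrow b]$ has $\operatorname{var}(\chi)=T$. Then set $\psi\leftarrow\psi+\chi$, add the block $T$ to $\mathcal H$, and append $T$ to $L$.
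   - *Split.* Divide each block into classes of equal $\operatorname{sig}_t$. For each divided block, append to $L$ all its parts except one of largest size.
3. Return $(\psi,\mathcal H)$.

Sets in $L$ are copies, and are not changed by later splits. The next two theorems are the main result.

**Theorem 12 (Correctness and optimality).** *Algorithm 1 returns an NFB $(\psi,\mathcal H^*)$ with $\deg\psi\le d$. Its reduction is therefore an exact aggregation on $\mathbb R^S$ with polynomial aggregators $p^*_H$. For every exact aggregation $(\mathcal G,\Phi)$ on any box $U$:*

1. *every species retained by $\mathcal H^*$ is retained by $\mathcal G$;*
2. *every block of $\mathcal G$ meets at most one block of $\mathcal H^*$;*
3. *on some box inside $U$, every $p^*_H$ is a function of $\Phi$.*

*In particular, $|\mathcal H^*|\le|\mathcal G|$. Neither $\mathcal H^*$ nor $\mathbb R[p^*]$ depends on the choices made by the algorithm.*

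**Theorem 13 (Complexity).** *Suppose that the input has rational coefficients.*

1. *Algorithm 1 can be run deterministically in time polynomial in $d$ and the bit length of the input.*
2. *A randomized algorithm computes $\mathcal H^*$ in $O(d^2N\log N)$ time, with error probability at most $1/N$. The model is a random access machine with words of $\Theta(\log(dN))$ bits, and each input numerator and denominator occupies $O(1)$ words.*

The second bound concerns the partition. The aggregators and the reduced ODEs are obtained from the first part and Theorem 10.

## 6 Evaluation

Our comparison with earlier reductions is analytical. We report no experiments.

**Block sums.** The problem solved in [5], which contains the forward problem of [2, 3], is a special case of ours.

**Proposition 14.** *Let $\mathcal G$ be a partition of $S$, and let $O$ consist of its block sums. Then $\mathcal H^*$ is the coarsest ordinarily fluid lumpable partition that refines $\mathcal G$.*

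Every forward CRN bisimulation is ordinarily fluid lumpable [2]. For the networks of [2], we thus obtain in randomized $O(N\log N)$ time a lumpable partition at least as coarse as the one computed there. When only some species are observed, the gain can be much larger.

**Example 15 (Unbounded separation).** On Example 1, the test $V_C$ creates the block $\{C\}$. The test $\{C\}$ then adds $P$ to the potential and creates the block of all other species. No split occurs, so the result has two variables.

A *linear lumping* is a space $\Lambda$ of linear forms with $D\Lambda\subseteq\mathbb R[\Lambda]$. If $V_C\in\Lambda$, then $P=DV_C\in\mathbb R[\Lambda]$. Both $V_C$ and $P$ then have zero derivative along any vector in the common kernel of $\Lambda$. Since $(\kappa_{ij})$ is invertible, such a vector is zero. Hence $\dim\Lambda=2k+1$.

Block products do not help either. If $X\neq Y$ share a block, a polynomial $u$ determined by the block products satisfies $V_X\partial_Xu=V_Y\partial_Yu$. This fails for $u=V_C$ if $C\in\{X,Y\}$. Otherwise it fails for $u=P$, because each variable of $P$ occurs in $k\ge2$ monomials and two variables share at most one.

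**Linear lumping.** Linear lumping may find overlapping macro-variables that no partition describes. None of that gain is lost by applying our reduction first.

**Proposition 16.** *Let $O$ consist of linear forms, and let $\Lambda\supseteq O$ be a linear lumping of the CRN. Then the reduced ODEs of any NFB have a linear lumping of dimension at most $\dim\Lambda$ that contains the observables, expressed in the reduced variables.*

## 7 Conclusion

Among all exact reductions that preserve given observables and keep one continuous quantity per block of species, there is a coarsest one. It is polynomial, and for networks of bounded order its partition can be found in quasi-linear time. The aggregating operation can therefore be computed from the model instead of being supplied by the modeler. We leave open whether the quasi-linear bound can be attained deterministically, and when the reduced ODEs can be chosen to be those of a CRN.

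## Appendix

We use three classical results.

- *Jacobian criterion.* Two real polynomials are algebraically dependent if and only if their gradients are parallel.
- *Gordan–Noether theorem* [16, Section 1.2]. If a field between $\mathbb R$ and $\mathbb R(V)$ has transcendence degree one and contains a nonconstant polynomial, it equals $\mathbb R(p)$ for a polynomial $p$.
- *Schwartz–Zippel lemma* [17]. A nonzero polynomial of degree at most $e$ over a field vanishes with probability at most $e/M$ when its arguments are drawn independently and uniformly from a set of size $M$.

We also use the fact that nonconstant polynomials in disjoint sets of variables are algebraically independent.

### A.1 Nonlinear Fluid Lumpability

**Lemma 17.** *(a) If $p$ is a nonconstant polynomial, every polynomial in $\mathbb R(p)$ lies in $\mathbb R[p]$.*

*(b) Every nonconstant polynomial $f$ equals $q(p)$ for a closed $p$ and a univariate polynomial $q$. Moreover, $\operatorname{var}(p)=\operatorname{var}(f)$ and $\deg p\le\deg f$.*

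*Proof.* (a) Let $u=q_1(p)/q_2(p)$ be a polynomial, with $q_1,q_2$ coprime. A Bézout identity $s_1q_1+s_2q_2=1$ gives $q_2(p)\,(s_1(p)u+s_2(p))=1$. Hence $q_2(p)$ is constant.

(b) The elements of $\mathbb R(V)$ that are algebraic over $\mathbb R(f)$ form a field. By the Gordan–Noether theorem it is $\mathbb R(p)$ for a polynomial $p$. By the Jacobian criterion it contains every polynomial whose gradient is parallel to that of $p$. So (a) shows that $p$ is closed and that $f=q(p)$. The remaining claims follow from $\partial_Xf=q'(p)\,\partial_Xp$ and $\deg f=\deg q\cdot\deg p$. ∎

**Lemma 18.** *Let $\mathcal A=\mathbb R[p_H\mid H\in\mathcal H]$ be a block algebra, and let $u$ be a polynomial.*

*(a) We have $u\in\mathcal A$ if and only if $\operatorname{var}(u)\subseteq\bigcup\mathcal H$ and, for each block $H$, the ratio $\partial_Xu/\partial_Xp_H$ is the same for all $X\in H$. In that case this ratio, denoted $\delta_Hu$, lies in $\mathcal A$.*

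*(b) If $u\in\mathcal A$, then $\operatorname{var}(u)$ is a union of blocks. If also every block is inside $B$ or disjoint from $B$, then $u[B\leftarrow b]\in\mathcal A$ for all $b$.*

*(c) If $\lambda u\in\mathcal A$ for some nonzero $\lambda\in\mathcal A$, then $u\in\mathcal A$.*

*(d) If $q(u)\in\mathcal A$ for a nonconstant univariate polynomial $q$, then $u\in\mathcal A$.*

*Proof.* (a) If $u=g(p)$, the chain rule gives the conditions, with $\delta_Hu=(\partial g/\partial W_H)(p)$.

Conversely, assume the conditions and fix $H$. For every $c$, the polynomial $u[S\setminus H\leftarrow c]$ has gradient parallel to that of $p_H$, so it lies in $\mathbb R[p_H]$. Extend the powers of $p_H$ to a basis of the polynomials in the variables of $H$. Expand $u$ in this basis, with coefficients that are polynomials in the other variables. The coefficient of a basis element that is not a power of $p_H$ vanishes at every $c$, so it is zero. Since this holds for every $H$, the expansion of $u$ in the product of these bases contains only products of powers of the $p_H$.

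(b) For $X\in H$ we have $\partial_Xu=\delta_Hu\cdot\partial_Xp_H$ and $\partial_Xp_H\ne0$. This gives the first claim. The substitution replaces some generators by constants and leaves the others unchanged, which gives the second.

(c) Put $v=\lambda u$. Then $\partial_Xu=(\partial_Xv-u\,\partial_X\lambda)/\lambda$, so $u$ inherits the conditions in (a) from $v$ and $\lambda$.

(d) For nonconstant $u$, apply (a) using $\partial_Xu=\partial_X(q(u))/q'(u)$. ∎

**Proof of Theorem 5.** Let $\mathcal B$ be the algebra of polynomials that are constant on each fiber of $\Phi$ in $U$. It contains $O$. Suppose $u\in\mathcal B$ and $\Phi(V(0))=\Phi(V'(0))$. Exactness gives $u(V(t))=u(V'(t))$ for small $t\ge0$. Differentiating at $t=0$ shows that $Du\in\mathcal B$.

For $G\in\mathcal G$, let $\mathcal B_G\subseteq\mathcal B$ consist of the polynomials in the variables of $G$ that are constant on each fiber of $\varphi_G$. We claim that any $f,g\in\mathcal B_G$ have parallel gradients. Otherwise, some $2\times2$ minor of their Jacobian is nonzero at a point of $U_G$. By the inverse function theorem, $(f,g)$ is then injective on a small two-dimensional disc in $U_G$. By the intermediate value theorem, $\varphi_G$ takes equal values at two antipodal points of a circle in this disc. So do $f$ and $g$, a contradiction.

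If $\mathcal B_G$ contains a nonconstant $f_G$, write $f_G=q_G(p_G)$ with $p_G$ closed, and put $K_G=\operatorname{var}(p_G)\subseteq G$. The claim gives $\mathcal B_G\subseteq\mathbb R[p_G]$. If $\mathcal B_G=\mathbb R$, put $K_G=\emptyset$. Let $\mathcal A$ be the block algebra generated by the $p_G$ so obtained.

We show that $\mathcal B\subseteq\mathcal A$. Let $u\in\mathcal B$. If $X$ lies in no block of $\mathcal G$, then $\partial_Xu$ vanishes on $U$. For $G\in\mathcal G$ and $c\in U_{S\setminus G}$, we have $u[S\setminus G\leftarrow c]\in\mathcal B_G$. Hence, on $U$,

$$\partial_Xu=0\quad(X\in G\setminus K_G),\qquad
\partial_Xu\,\partial_{X'}p_G=\partial_{X'}u\,\partial_Xp_G\quad(X,X'\in K_G).$$

Since $U$ is open, all these identities hold as identities of polynomials. Lemma 18(a) gives $u\in\mathcal A$.

In particular, $O\subseteq\mathcal A$ and $q_G'(p_G)\,Dp_G=Df_G\in\mathcal A$. By Lemma 18(c), $Dp_G\in\mathcal A$. So $\mathcal A$ is admissible.

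Finally, choose a box $U'\subseteq U$ on which none of the nonzero polynomials $q_G'(p_G)$ vanishes. Then $q_G$ is injective on the interval $p_G(U')$. Thus, on $U'$, $p_G$ is determined by $f_G$, and hence by $\Phi$. ∎

### A.2 Nonlinear Forward Bisimulation and Reduction

**Proof of Theorem 8.** Given an admissible block algebra, put $\psi=\sum_Hp_H$. Then $w_X=\partial_Xp_H$ for $X\in H$, and $u_H=Dp_H$. Lemma 18(a) gives (N1) and (N2). Both sides of (N3) are zero.

Conversely, let $(\psi,\mathcal H)$ be an NFB, and let $X,X'\in H\in\mathcal H$. Since $\partial_Yw_X=\partial_Xw_Y$, condition (N3) says that $\partial_Y(w_X/w_{X'})=0$ for $Y\in A\setminus H$. The same is trivially true for $Y\notin A$. Hence

$$r_2\,w_X=r_1\,w_{X'}$$

for nonzero polynomials $r_1,r_2$ in the variables of $H$ alone.

Take any $c$ for which $f_H=\psi[S\setminus H\leftarrow c]$ is nonconstant. An integer choice exists because the weights are nonzero. Substitution gives $r_2\,\partial_Xf_H=r_1\,\partial_{X'}f_H$. It follows that $\operatorname{var}(f_H)=H$ and $\partial_Xf_H/\partial_{X'}f_H=w_X/w_{X'}$.

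Write $f_H=q_H(p_H)$ with $p_H$ closed. Then $\operatorname{var}(p_H)=H$, and

$$\lambda_H=w_X/\partial_Xp_H$$

is nonzero and independent of $X\in H$. Let $\mathcal A=\mathbb R[p]$. Lemma 18(a) gives $\psi\in\mathcal A$ and $\lambda_H\in\mathcal A$. By (N1), (N2) and the same lemma, $\mathcal A$ contains $O$ and every $u_H$. Since $u_H=\lambda_H\,Dp_H$, Lemma 18(c) gives $Dp_H\in\mathcal A$. So $\mathcal A$ is admissible. ∎

**Proof of Theorem 10.** In the preceding proof, the polynomials whose gradient is parallel to that of $f_H$ are exactly the elements of $\mathbb R[p_H]$. The nonconstant ones of least degree are the nonconstant affine functions of $p_H$. Thus (R1) and (R2) produce closed generators of the same admissible algebra, and (R3) is possible.

Suppose that $\deg\psi\le d$. Then $d_H:=\deg p_H\le\deg f_H\le d$. The top-degree homogeneous parts of the $p_K$ are algebraically independent. Hence, for every nonzero polynomial $g$,

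$$\deg g(p)=\max\Big\{\sum_Ke_Kd_K\ \Big|\ \prod_KW_K^{e_K}\text{ occurs in }g\Big\}.\tag{1}$$

Likewise, the degree of $g(p)$ in the variables outside $H$ is the maximum of $\sum_{K\ne H}e_Kd_K$.

Now $Dp_H=\sum_{Y\in H}F_Y\,\partial_Yp_H$ has total degree at most $d+d_H-1$, and degree at most $d$ in the variables outside $H$. Consider a monomial of $g_H$. If $e_H=0$, the second bound gives $\sum_Ke_K\le d$. If $e_H\ge1$, the first gives

$$\sum_Ke_K\le\sum_Ke_Kd_K-(d_H-1)\le d .$$

For the complexity, perform (R1) by fixing some $X\in H$ and assigning the outside variables one at a time. At each step, some value in $\{0,\dots,d\}$ keeps $w_X$ nonzero. For (R2), try the degrees $1,\dots,d$ in turn. Each gives a rational linear system for the coefficients of $p_H$. Step (R3) is a linear system too, as is expressing an observable in $p$. For fixed $d$, all these systems have polynomial size. ∎

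### A.3 Partition Refinement

**Lemma 19.** *In every run of Algorithm 1:*

*(a) At most $n$ sets are appended to $L$, and each species lies in at most $1+\log_2n$ of them.*

*(b) Up to an additive constant, $\psi$ is a sum of at most $N$ terms of degree at most $d$.*

*(c) If the input is rational and all entries of the vectors $b$ lie in $\{0,\dots,M\}$, the coefficients of these terms have bit length polynomial in $d$, $\log M$ and the input length.*

*Proof.* (a) Each appended set accounts for an increase of $|\mathcal H|$ by one. After the first appended set that contains a given species, each further one has at most half the size of the previous one.

(b) The added polynomial $\chi$ is either $h[A\leftarrow b]$ for an observable $h$, or

$$\chi=\sum_{Y\in H}w_Y(b)\,F_Y[A\leftarrow b].\tag{2}$$

Here $w_Y(b)$ is a number, since $w_Y$ involves only variables of $A$. So each term of $\chi$ comes from one input term and has degree at most $d$. We do not collect like terms.

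Since $\operatorname{var}(\chi)=T$, the terms containing a variable outside $A\cup T$ sum to zero, and we omit them. We also omit constant terms. An input term therefore contributes only at the extension in which the last of its variables enters $A$. This happens at most once.

(c) Let $\Delta$ be the product of the input denominators, and let $B\ge1$ bound the absolute values of the input coefficients. By induction from (2), after $j\le n$ extensions the coefficients lie in $\Delta^{-j}\mathbb Z$ and have absolute value at most $(dNBM^{2d})^j$. ∎

**Proof of Theorem 12.** A suitable $b$ always exists, because finitely many nonzero polynomials $\partial_Xu_t$ remain nonzero under some integer substitution. Termination and the degree bound follow from Lemma 19.

*The output is an NFB.* Call a test $t$ *settled* if $\operatorname{var}(u_t)\subseteq A$ and $\operatorname{sig}_t$ is constant on every block. A test is settled immediately after it is processed, and later splits preserve this.

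Consider a later extension by a block $T$. It leaves the old weights and $u_t$ unchanged. Moreover, $\partial_Xw_Y=0$ whenever exactly one of $X,Y$ lies in $T$. If $t$ is a set, it is disjoint from $T$, so pairs $X,Y\in T$ contribute nothing to $\sigma_t$. Hence $\operatorname{sig}_t$ is unchanged on the old species and is zero on $T$. So $t$ stays settled.

At termination, all observables and all sets ever appended are settled. The indicator of each block is an integer combination of indicators of appended sets. This follows by induction, because the part omitted at a split is the old block minus the appended parts. Since $u_H$ and $\sigma_H$ are linear in $\mathbf 1_H$, every final block is settled. This gives (N1) and (N2).

For $X$ in a block $K$ we have

$$\sigma_K(X)=-\sum_{Y\in A\setminus K}z_Y\,\partial_Xw_Y .$$

Comparing the coefficients of $z_Y$ in $\sigma_K(X)/w_X=\sigma_K(X')/w_{X'}$ gives (N3).

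*An invariant.* Let $\mathcal A=\mathbb R[p_K\mid K\in\mathcal K]$ be any admissible block algebra. We show that, throughout the run,

$$\psi\in\mathcal A,\quad\text{and every block of }\mathcal H\text{ is a union of blocks of }\mathcal K.\tag{3}$$

This holds initially. Each set $H$ in the queue was once a block, so it is a union of blocks of $\mathcal K$. Therefore

$$u_H=\sum_{K\in\mathcal K,\ K\subseteq H}\delta_K\psi\cdot Dp_K\in\mathcal A .$$

The observables lie in $\mathcal A$ too, so $u_t\in\mathcal A$ for every test. By Lemma 18(b), $\chi\in\mathcal A$, and $T=\operatorname{var}(\chi)$ is a union of blocks of $\mathcal K$. So extension preserves (3).

For the split, let $X\in K\subseteq A$ with $K\in\mathcal K$. Then

$$w_X=\delta_K\psi\cdot\partial_Xp_K,\qquad \partial_Xu_t=\delta_Ku_t\cdot\partial_Xp_K .$$

If $t$ is a set $H$, then $\mathbf 1_H$ is constant on $K$. So only species $Y$ in blocks $K'\ne K$ contribute to $\sigma_H(X)$. For those,

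$$\partial_Xw_Y=\delta_K(\delta_{K'}\psi)\cdot\partial_Yp_{K'}\cdot\partial_Xp_K .$$

The factor $\partial_Xp_K$ cancels in both components of $\operatorname{sig}_t(X)$, and what remains is independent of $X\in K$. Hence no split divides $K$, and (3) is preserved.

*Optimality.* By (3) and Lemma 18(b), the polynomials $f_H$ of step (R1) lie in $\mathcal A$. By Lemma 18(d), so do the $p_H^*$. Thus $\mathbb R[p^*]$ is contained in every admissible block algebra, which determines it uniquely.

Now take for $\mathcal A$ the algebra that Theorem 5 associates with $(\mathcal G,\Phi)$. The blocks of $\mathcal H^*$ are unions of blocks of $\mathcal K$, and the latter lie in pairwise distinct blocks of $\mathcal G$. This proves claims 1 and 2. Claim 3 follows from $p_H^*\in\mathcal A$.

Each block of $\mathcal H^*$ meets some block of $\mathcal G$, and no two meet the same one. Hence $|\mathcal H^*|\le|\mathcal G|$. Finally, claims 1 and 2, applied in both directions to the outputs of two runs, show that their partitions coincide. ∎

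**Proof of Theorem 13.** For the first part, choose $b$ one coordinate at a time. We must keep at most $n$ polynomials $\partial_Xu_t$ nonzero, each of degree at most $2d$. Each excludes at most $2d$ values of the next coordinate, so some value in $\{0,\dots,2dn\}$ works. Compare signatures by cross-multiplying and expanding. By Lemma 19 there are at most $N$ tests, and all polynomials involved have polynomially many terms, with coefficients of polynomial bit length.

For the second part, we run the algorithm on values at a random point of a finite field.

*Random choices.* Put $E=dN$. Choose a uniformly random prime $Q\in[E^\gamma,2E^\gamma]$, where $\gamma$ is a sufficiently large constant. Rejection sampling does this in time polylogarithmic in $E$, with failure probability at most $1/(4N)$. All arithmetic below is modulo $Q$, and a division by zero ends the run with failure.

Choose independent uniform nonzero values $a_X$ for the $V_X$, and likewise for the $z_X$. These stay fixed. At each extension, draw a fresh uniform $b$ with entries in $\{1,\dots,M\}$, where $M$ is the least power of two with $M\ge8dN^2$. An entry of $b$ is drawn only when it is needed.

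*Stored data.* We keep the terms of $\psi$ as in Lemma 19(b), and for each $Y$ a list of those containing $V_Y$. We store the value at $a$ of each term of $F$, $O$ and $\psi$. We also store $F_Y(a)$, $w_Y(a)$, and the inverses of $a_Y$ and $w_Y(a)$. The inversions cost $O(n\log E)$ in total. Reducing the input coefficients modulo $Q$ costs $O(N\log E)$.

For a term $\tau$ with exponents $e_X$, the values

$$\partial_X\tau(a)=\frac{e_X\,\tau(a)}{a_X},\qquad
\partial_X\partial_Y\tau(a)=\frac{e_X\,(e_Y-[X=Y])\,\tau(a)}{a_Xa_Y}$$

are then available in constant time.

*Cost of a test.* Let $m_Y$ be one plus the number of terms of $F_Y$ plus the number of terms of the final $\psi$ that contain $V_Y$. By Lemma 19(b), $\sum_Ym_Y=O(dN)$. We show that a set $H$ is processed in time $O(d\sum_{Y\in H}m_Y)$.

We have

$$\partial_Xu_H=\sum_{Y\in H}\big(w_Y\,\partial_XF_Y+F_Y\,\partial_Xw_Y\big).$$

All nonzero values $\partial_Xu_H(a)$ are therefore found by scanning the terms counted by $m_Y$, for $Y\in H$. Each term has at most $d$ variables.

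The same scan computes $\sigma_H$. For each $Y\in H$, each term $\tau$ of $\psi$ containing $V_Y$, and each variable $V_X$ of $\tau$ with $X\notin H$, we add $z_Y\,\partial_X\partial_Y\tau(a)$ to $\sigma_H(X)$ and subtract $z_X\,\partial_X\partial_Y\tau(a)$ from $\sigma_H(Y)$.

We take for $T$ the species outside $A$ with $\partial_Xu_H(a)\ne0$. A further scan computes the $w_Y(b)$, the terms of (2), and the new stored values, at cost $O(d)$ per term. The extension leaves $u_H$ and the values of $\sigma_H$ on old species unchanged, and $\sigma_H$ is zero on $T$.

Species not met in the scan have signature zero. We keep blocks as doubly linked lists with size counters, and leave species of signature zero in place. The others are grouped by block and signature. A key has $O(1)$ digits in base $E$, so grouping takes linear time: we distribute by one digit at a time in a reusable table, visiting only nonempty buckets. We order the groups by first appearance in the scan, and break ties in size by that order. The zero part of a block is listed only if another part is at least as large, so this also fits the time bound.

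An observable is processed in the same way, at cost $O(d)$ per term. By Lemma 19(a), the total time, including preprocessing, is

$$O\Big(dN+N\log E+d\,(1+\log n)\sum_Ym_Y\Big)=O(d^2N\log N).$$

*Error probability.* The course of this computation depends on field values only through zero tests and equality tests. Define the *ideal run* as the same program, with the same vectors $b$, but with these tests decided exactly over $\mathbb Q(V,z)$. It does not depend on $Q$ or on the evaluation point.

At each extension of the ideal run, $b$ is independent of the past. For $X\in T$, the polynomial $\partial_Xu_t$, viewed as a polynomial in the variables outside $A$, has a nonzero coefficient of degree at most $2d$. By the Schwartz–Zippel lemma, $\partial_X\chi=0$ with probability at most $2d/M$. Each species enters $A$ once. Hence, except with probability $2dn/M\le1/(4N)$, the ideal run is a valid run of Algorithm 1 and returns $\mathcal H^*$.

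Fix vectors $b$ for which this holds. The decisions of the ideal run are determined by which of the following polynomials are zero:

$$w_X,\quad \partial_Xu_t,\quad \sigma_t(X),\quad
w_{X'}\partial_Xu_t-w_X\partial_{X'}u_t,\quad
w_{X'}\sigma_t(X)-w_X\sigma_t(X').$$

There are $O(N^3)$ of them, each of degree at most $3d$. By the proof of Lemma 19(c), multiplying by $\Delta^{2n+1}$ turns their coefficients into integers of bit length $E^{O(1)}$, with an exponent independent of $\gamma$.

Select one nonzero coefficient from each nonzero polynomial. The product of these integers and $\Delta$ has $E^{O(1)}$ prime factors, again with an exponent independent of $\gamma$. The interval $[E^\gamma,2E^\gamma]$ contains $\Omega(E^\gamma/(\gamma\log E))$ primes. So, for large $\gamma$, the prime $Q$ divides this product with probability at most $1/(4N)$.

If $Q$ does not divide it, all the nonzero polynomials stay nonzero modulo $Q$. By the Schwartz–Zippel lemma, the probability that one of them vanishes at the evaluation point is $O(dN^3/Q)$. This is at most $1/(4N)$ for large $\gamma$.

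Outside these four failure events, induction on the steps shows that the actual run makes the same decisions as the ideal run. The total error probability is at most $1/N$. ∎

### A.4 Comparisons in Section 6

**Proof of Proposition 14.** The observables are processed first. They yield $\psi=\sum_{X\in S}V_X$ and $\mathcal H=\mathcal G$, after which only splits occur. Thus $\mathcal H^*$ refines $\mathcal G$, and its aggregators can be taken to be the block sums. By Theorem 10, it is ordinarily fluid lumpable. Any ordinarily fluid lumpable refinement of $\mathcal G$, with its block sums, is an exact aggregation. By Theorem 12, it refines $\mathcal H^*$. ∎

**Proof of Proposition 16.** Let $Z\subseteq\mathbb R^S$ be the common kernel of $\Lambda$. Then $\mathbb R[\Lambda]$ consists of the polynomials annihilated by every directional derivative $\partial_v$ with $v\in Z$. Let $\Lambda'$ be the space of linear forms $\ell$ in the reduced variables $W$ such that $\ell(p)\in\mathbb R[\Lambda]$. We claim that, for every polynomial $g$,

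$$g(p)\in\mathbb R[\Lambda]\quad\Longrightarrow\quad g\in\mathbb R[\Lambda'].\tag{4}$$

Write $g^{(H)}=\partial g/\partial W_H$. For $v\in Z$, the premise gives

$$\sum_Hg^{(H)}(p)\,\partial_vp_H=0.\tag{5}$$

Suppose $g^{(H)}\ne0$. Substitute constants for the variables outside $H$ so that $g^{(H)}(p)$ stays nonzero. Then (5) shows that $\partial_vp_H\in\mathbb R(p_H)$. By Lemma 17(a), $\partial_vp_H\in\mathbb R[p_H]$. Its degree is smaller than that of $p_H$, so it is constant.

Since the $p_H$ are algebraically independent, (5) now gives $\sum_Hg^{(H)}(y)\,\partial_vp_H=0$ for every $y\in\mathbb R^{\mathcal H}$. Thus the linear form $\sum_Hg^{(H)}(y)W_H$ lies in $\Lambda'$ for every $y$. So $g$ has zero derivative along the common kernel of $\Lambda'$, which proves (4).

Let $\ell\in\Lambda'$, and let $g$ be its derivative along the reduced ODEs. Then $g(p)=D(\ell(p))\in\mathbb R[\Lambda]$, so $g\in\mathbb R[\Lambda']$ by (4). Hence $\Lambda'$ is a linear lumping.

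By (1) and $p(0)=0$, each observable equals $\ell(p)$ for a linear form $\ell$. This $\ell$ lies in $\Lambda'$ because $O\subseteq\Lambda$. Finally, a basis of $\Lambda'$, composed with $p$, gives algebraically independent elements of $\mathbb R[\Lambda]$. Therefore $\dim\Lambda'\le\dim\Lambda$. ∎
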